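\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Disc}{\mathbb D}
\newcommand{\h}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\pr}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Hankel forms in Schatten classes]
{Multiplicative Hankel forms in Schatten classes\\ and their bounded symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study Hankel forms on the Hardy space of Dirichlet series whose matrix
$(\rho_{mn})$ belongs to a Schatten class $S_p$. Helson proved that such a form
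has a bounded symbol when $p=2$. Brevig and Perfekt showed that this can fail
when $p>(1-\log\pi/\log4)^{-1}=5.738\ldots$, leaving the intermediate range
open. We prove that Helson's theorem extends to some $p>2$, with a symbol
bounded by the Schatten norm, and that it fails for $p=5.7$. Hence the critical
exponent lies strictly between the two known bounds.
\end{abstract}

\maketitle

\section{Introduction}\label{s-1}

Hankel forms acting on Dirichlet series have attracted steady attention over the
last two decades. Their natural setting is the space $\h^2$ of Hedenmalm,
Lindqvist and Seip, \cite{hls}, formed by the series
$f(s)=\sum_{n=1}^\infty a_nn^{-s}$ with square summable coefficients. Its
companion is Bayart's space $\h^1$, \cite{bayart}, the completion of the
Dirichlet polynomials for the norm
$$
\|f\|_{\h^1}:=\lim_{T\to\infty}\frac1{2T}\int_{-T}^T|f(it)|\,dt .
$$
A sequence $\rho=(\rho_n)_{n=1}^\infty$ determines the functional
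$\Lambda_\rho(f):=\sum_na_n\rho_n$ and the \emph{multiplicative Hankel form}
$(f,g)\mapsto\Lambda_\rho(fg)$, whose matrix is
$$
M_\rho:=(\rho_{mn})_{m,n\ge1}.
$$
The form has a \emph{bounded symbol} if the $\rho_n$ are the moments of a bounded
function on the infinite torus. This is equivalent to the finiteness of
$$
\|\rho\|_*:=\sup\big\{|\Lambda_\rho(f)|:\ f\text{ a Dirichlet polynomial},\
\|f\|_{\h^1}\le1\big\}.
$$

For power series in one variable, every bounded Hankel form has a bounded symbol,
by Nehari's theorem, \cite{nehari}. Helson asked whether the same is true for
Dirichlet series, and proved that it is so when $M_\rho$ belongs to the
Hilbert--Schmidt class $S_2$, \cite{helson}. Ortega-Cerd\`a and Seip showed that
the answer in general is negative, \cite{ortega-seip}. Finding the correct
counterpart of Nehari's theorem is Problem 3.1 in the list of Saksman and Seip,
\cite{saksman-seip}. For one distinguished form, the multiplicative Hilbert
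matrix, a bounded symbol was recently obtained by Perfekt, \cite{perfekt}.

The Schatten classes $S_p$ fill the gap between Helson's theorem and the
counterexample. Brevig and Perfekt, \cite{brevig-perfekt}, found forms in $S_p$
without a bounded symbol for every
$$
p>p_{\mathrm{BP}}:=\Big(1-\frac{\log\pi}{\log4}\Big)^{-1}=5.738\ldots,
$$
and showed that this bound is, in a certain sense, optimal for products of
homogeneous linear polynomials. They left open whether Helson's theorem extends
to any $p>2$. As far as we know, no exponent in $(2,p_{\mathrm{BP}}]$ has been
decided since.

Here we answer that question. Our use of primes resembles the device used by
Bueno-Contreras, Curbera and Delgado to compute the multiplier norm of the
Ces\`aro space of Dirichlet series, \cite[Theorem 4.8]{bcd}. They multiply by a
series supported on primes larger than all those already in play, so that each
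relevant coefficient of the product consists of a single term. For Hankel forms
the separation of primes works in two directions. Adjoining large primes produces examples,
as in \cite{ortega-seip} and \cite{brevig-perfekt}. Removing the largest prime
turns $M_\rho$ into an ordinary Hankel matrix with matrix entries, and sets up an
induction of the kind used by Helson. The new ingredient is a sharp inequality
for these block matrices which allows the induction to run for $p>2$.

Section \ref{s-2} fixes the notation and states the results that we quote.

In Section \ref{s-3} we show that there is an exponent $p_*$ such that all
multiplicative Hankel forms in $S_p$ have a bounded symbol precisely when
$p\le p_*$, and that in this case
\begin{equation}\label{eq-1.1}
\|\rho\|_*\le\|M_\rho\|_{S_p}
\end{equation}
(Proposition \ref{p-3.1}). We then prove that $p_*<5.7$ (Theorem \ref{t-3.2}).

Section \ref{s-4} contains the main result, namely
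$$
p_*>2
$$
(Theorem \ref{t-4.6}). Let us indicate why this does not follow from Helson's
theorem by continuity. Inequality \eqref{eq-1.1} is an equality when
$\Lambda_\rho$ is a point evaluation, and any constant lost in the inductive step
is lost once for every prime. So the step has to be exact, uniformly in the size
of the blocks. What saves it is that, at distance $\eps$ from the cases of
equality, the Schatten norm carries a surplus of order $\eps^p$, whereas the
errors are of order $\eps^3$.

Section \ref{s-5} gives a consequence for weak factorization in $\h^1$ (Theorem
\ref{t-5.1}). We do not determine $p_*$, nor do we give a numerical value for the
exponent $p>2$ produced by the proof.

\section{Preliminaries}\label{s-2}

Let $\pr_1<\pr_2<\cdots$ be the primes. For $r\ge0$, let $\N_r$ be the set of
positive integers whose prime factors are among $\pr_1,\dots,\pr_r$. Suppose that
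a sequence $a$ is supported on $\N_r$, and that $b$ is supported on the integers
$m$ coprime to $\pr_1\cdots\pr_r$. Then their Dirichlet convolution satisfies
\begin{equation}\label{eq-2.1}
(a*b)_{\omega m}=a_\omega b_m
\end{equation}
for all such $m$ and all $\omega\in\N_r$.

Integrals over $\T$ and $\T^\infty$ are taken with respect to the normalized Haar
measure. For $n=\prod\pr_i^{t_i}$ put $z(n):=\prod z_i^{t_i}$. Bohr's
correspondence assigns to $f(s)=\sum a_nn^{-s}$ the function $F=\sum a_nz(n)$,
and $\|f\|_{\h^1}=\|F\|_{L^1(\T^\infty)}$. We identify $f$ with $F$. A bounded
symbol for $\rho$ is a function $\Phi\in L^\infty(\T^\infty)$ with
$\rho_n=\int z(n)\Phi$ for all $n$. By the Hahn--Banach theorem, one exists if and
only if $\|\rho\|_*<\infty$, and it can then be chosen with
$\|\Phi\|_{L^\infty}=\|\rho\|_*$.

For a matrix $X$ with singular values $s_j(X)$, we write
$\|X\|_p:=(\sum_js_j(X)^p)^{1/p}$ for its norm in $S_p$. Let
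$\varphi=\sum_{k\ge0}\varphi_kz^k$ have coefficients in the $\nu\times\nu$
matrices, and let $g=\sum_{k\ge0}g_kz^k$ be a scalar function in the Hardy space
$H^2$ of the disc $\Disc$. We set
$$
\Gamma_\varphi:=(\varphi_{j+k})_{j,k\ge0},\qquad
\Gamma_\varphi[g](z):=\sum_{j\ge0}\Big(\sum_{k\ge0}g_k\varphi_{j+k}\Big)z^j .
$$
In particular, $\Gamma_\varphi[1]=\varphi$. We call $\varphi$ \emph{regular} if
it is holomorphic in a neighbourhood of the closed disc. The space of matrix
functions on $\T$ with norm $(\int\|\cdot\|_q^r)^{1/r}$ is denoted by $L^r(S_q)$.
The letters $C,c$ and the symbol $O(\cdot)$ stand for absolute constants. In
particular, they never depend on $\nu$ or $p$.

We rely on the following known facts.

\begin{itemize}
\item[(F1)] Let $\mathcal P$ replace each block $X_{jk}$ of a block matrix by the
mean of the blocks on its antidiagonal. Then $\mathcal P$ is a contraction on
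$S_2$, and $\|\mathcal PX\|_q\le C\|X\|_q$ for $3/2\le q\le3$. This is due to
Peller, \cite{peller-1982}; see also \cite[Chapter 6]{peller}.

\item[(F2)] The Riesz projection $P_+$ has norm at most $C$ on $L^r(S_q)$ for
$3/2\le q\le3$ and $4/3\le r\le2$. This is the UMD property of the Schatten
classes, \cite[Chapter 5]{hnvw}.

\item[(F3)] Every matrix function $f\in H^1$ factors as $f=uv$, with matrix
functions $u,v\in H^2$ such that $v^*v=(f^*f)^{1/2}$ and $u^*u=vv^*$ almost
everywhere on $\T$. This is Sarason's theorem, \cite{sarason}.

\item[(F4)] For $p\ge2$, we have
$\|X+V\|_p^2+\|X-V\|_p^2\le2\|X\|_p^2+2(p-1)\|V\|_p^2$. This is due to Ball,
Carlen and Lieb, \cite{bcl}.
\end{itemize}

Two standard consequences will be needed.

\begin{lemma}\label{l-2.1}
For $3/2\le q\le3$ and $g\in H^2$,
$$
\|\Gamma_\varphi[g]\|_{L^2(S_q)}\le C\|\Gamma_\varphi\|_q\|g\|_{L^2},
\qquad
\|\varphi\|_{L^4(S_q)}\le C\|\Gamma_\varphi\|_q .
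$$
\end{lemma}

\begin{proof}
Rotating $\varphi$ multiplies $\Gamma_\varphi$ on both sides by a diagonal unitary
matrix. So Fej\'er means do not increase $\|\Gamma_\varphi\|_q$, and we may assume
that $\varphi$ is a polynomial. Let $q'$ be the conjugate exponent, and let $f=uv$
be as in (F3). Let $\mathbf u$ be the block column of coefficients of $u$, and
$\mathbf v$ the block row of coefficients of $v$. Then
\begin{align*}
\Big|\sum_k\tr(\varphi_kf_k)\Big|=|\tr(\Gamma_\varphi\mathbf u\mathbf v)|
&\le\|\Gamma_\varphi\|_q\Big\|\int u^*u\Big\|_{q'}^{1/2}
\Big\|\int vv^*\Big\|_{q'}^{1/2}\\
&\le\|\Gamma_\varphi\|_q\|f\|_{L^1(S_{q'})}.
\end{align*}
If $w$ is a matrix trigonometric polynomial and $f=gP_+w$, then the sum on the
left equals $\int\tr\big(\Gamma_\varphi[g](\bar z)w(z)\big)$. Both estimates now
follow by duality from (F2), taking $r=2$ for the first, and $r=4/3$, $g=1$ for
the second.
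\end{proof}

\begin{lemma}\label{l-2.2}
Let $2\le p\le3$ and $\|X\|_p=1$. Let $\ell_X(V):=\tr(|X|^{p-2}X^*V)$ be the
norming functional of $X$. Then, for all $U,V\in S_p$,
$$
\big|\,\|X+U+V\|_p^2-\|X+U\|_p^2-2\Re\,\ell_X(V)\big|
\le C(\|U\|_p+\|V\|_p)\|V\|_p .
$$
\end{lemma}

\begin{proof}
The function $N:=\|\cdot\|_p^2$ is convex and differentiable, with
$N'(X)=2\Re\,\ell_X$. By (F4), at every point $Y$,
$$
0\le N(Y+V)-N(Y)-N'(Y)V\le4\|V\|_p^2 .
$$
Comparing the expansions of $N(X+U+V)$ at $X$ and at $X+U$ gives
$|N'(X+U)V-N'(X)V|\le C\|U\|_p\|V\|_p$ when $\|V\|_p=\|U\|_p$. By homogeneity this
holds for all $V$. It remains to use the expansion at $X+U$ once more.
\end{proof}

\section{The critical exponent}\label{s-3}

Large primes force the constant in \eqref{eq-1.1} to be either one or infinite.
The argument is that of \cite{ortega-seip} and \cite{brevig-perfekt}.

\begin{proposition}\label{p-3.1}
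For $1\le p<\infty$, the following are equivalent.
\begin{itemize}
\item[(a)] Every form with $M_\rho\in S_p$ has a bounded symbol.
\item[(b)] $\|\rho\|_*\le\|M_\rho\|_p$ for every finitely supported $\rho$.
\item[(c)] $\|\rho\|_*\le\|M_\rho\|_p$ for every $\rho$.
\end{itemize}
\end{proposition}

\begin{proof}
Clearly (c) implies (a). Assume (a). By the uniform boundedness principle there is
$K$ such that $\|\rho\|_*\le K\|M_\rho\|_p$ for all $\rho$. Let $\rho$ and the
coefficients of $f$ have finite support in $\N_r$. Obtain $\rho^{[j]}$ and
$f^{[j]}$ from them by replacing each $\pr_i$ with $\pr_{i+jr}$, and put
$$
\beta:=\rho^{[0]}*\cdots*\rho^{[k-1]},\qquad h:=f^{[0]}\cdots f^{[k-1]}.
$$
By \eqref{eq-2.1}, we have $\Lambda_\beta(h)=\Lambda_\rho(f)^k$, and $M_\beta$ is
the $k$-th tensor power of $M_\rho$, up to zero rows and columns. The factors of
$h$ depend on disjoint sets of variables, so $\|h\|_{\h^1}=\|f\|_{\h^1}^k$. Hence
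$$
|\Lambda_\rho(f)|\le K^{1/k}\|M_\rho\|_p\|f\|_{\h^1},
$$
and (b) follows on letting $k\to\infty$.

Assume (b). Let $M_\rho\in S_p$, and let $f$ be a polynomial supported on $\N_r$.
Define $\rho^{(k)}_n:=\rho_n\prod_{i\le r}(1-t_i/k)_+$ for
$n=\prod_{i\le r}\pr_i^{t_i}$, and $\rho^{(k)}_n:=0$ for $n\notin\N_r$. The matrix
of $\rho^{(k)}$ arises by compressing $M_\rho$ to $\N_r$, multiplying on both
sides by the diagonal unitary matrix with entries $z(n)$, and averaging against a
Fej\'er kernel. So $\|M_{\rho^{(k)}}\|_p\le\|M_\rho\|_p$. Since
$\Lambda_{\rho^{(k)}}(f)\to\Lambda_\rho(f)$, we obtain (c).
\end{proof}

Condition (b) is preserved when $p$ decreases, and also under limits in $p$. Thus
the exponents satisfying it form a closed interval, whose right endpoint we denote
by $p_*$. The results quoted in the Introduction say that
$2\le p_*\le p_{\mathrm{BP}}$.

Brevig and Perfekt reach $p_{\mathrm{BP}}$ with a sequence spread evenly over many
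primes. Adding a constant term, and adapting the test function, does better.

\begin{theorem}\label{t-3.2}
There is a multiplicative Hankel form in $S_{5.7}$ with no bounded symbol.
Consequently, $p_*<5.7$.
\end{theorem}

\begin{proof}
Let $\rho_1:=0.3$, let $\rho_{\pr_j}:=d^{-1/2}$ for $1\le j\le d$, and let
$\rho_n:=0$ otherwise. The nonzero singular values of $M_\rho$ are those of
$\left(\begin{smallmatrix}0.3&1\\1&0\end{smallmatrix}\right)$, namely
$\sqrt{1.0225}\pm0.15$. Therefore, for every $d$,
$$
\|M_\rho\|_{5.7}<1.1958 .
$$

Put $G_d:=d^{-1/2}(z_1+\dots+z_d)$, $a:=0.425$ and $\lambda:=0.25$. The function
$$
f_d:=(G_d+a)\,e^{\lambda G_d}
$$
is a uniform limit of polynomials, and
$\Lambda_\rho(f_d)=0.3a+1+a\lambda=1.23375$.

As $d\to\infty$, $G_d$ converges in law to a complex Gaussian variable $G$ with
density $\pi^{-1}e^{-|\zeta|^2}$, and its exponential moments remain bounded.
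Completing the square, we get
$$
\lim_{d\to\infty}\|f_d\|_{\h^1}=\mathbb E\big(|G+a|e^{\lambda\Re G}\big)
=e^{\lambda^2/4}\,\mathbb E|G+b|,\qquad b:=a+\lambda/2=0.55 .
$$
The last expectation is the mean of the Rice distribution:
$$
\mathbb E|G+b|=\frac{\sqrt\pi}2\,{}_1F_1\Big(-\frac12;1;-b^2\Big)
\le\frac{\sqrt\pi}2\Big(1+\frac{b^2}2-\frac{b^4}{16}+\frac{b^6}{96}\Big).
$$
The inequality holds because, after its first term, the series alternates with
decreasing terms. So the limit is less than $1.03145$. For large $d$ it follows
that $\|\rho\|_*>1.23375/1.03145>1.1961$. Thus condition (b) of Proposition
\ref{p-3.1} fails for $p=5.7$.
\end{proof}

\section{Bounded symbols beyond the Hilbert--Schmidt class}\label{s-4}

Removing the largest prime will reduce \eqref{eq-1.1} to the following inequality
for block Hankel matrices:
\begin{equation}\label{eq-4.1}
\|\Gamma_\varphi[g]\|_{L^2(S_p)}\le\|\Gamma_\varphi\|_p\,\|g\|_{L^2},
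\qquad g\in H^2 .
\end{equation}
For $p=2$ this follows from Carleman's inequality, applied entry by entry. Lemma
\ref{l-2.1} gives it for $2\le p\le3$, but with a constant.

Before going into the details, we describe how the constant is removed. As is
usual in stability problems, we distinguish whether or not $g$ is close to an
extremal function, which here means a reproducing kernel. Away from the kernels,
the case $p=2$ holds with a constant smaller than one, and interpolation suffices.
Near a kernel, a M\"obius transformation brings $g$ close to $1$.

The delicate situation is then that in which $\varphi$ is within $\eps$ of a
constant matrix $A$. The terms of order $\eps^2$ on the two sides of
\eqref{eq-4.1} may coincide. However, each nonconstant coefficient appears once in
$\varphi$ and twice on the border of $\Gamma_\varphi$, and this yields a surplus
of order $\eps^p$. The part of $\varphi-A$ which is a scalar function times $A$
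interacts with $g$, and is taken off the border beforehand by a unitary change of
basis.

The surplus is detected one scale at a time. Put
$$
\theta(x):=x^2-\log(1+x^2),\qquad\Theta(X):=\sum_j\theta(s_j(X)),
$$
and
$$
\E(X):=\sum_j\min\{s_j(X)^3,s_j(X)^{3/2}\}.
$$
For $2<p\le5/2$, a change of variable gives
\begin{equation}\label{eq-4.2}
\|X\|_p^p=c_p\int_0^\infty\Theta(X/\tau)\,\tau^{p-1}d\tau,\qquad
\int_0^\infty\E(X/\tau)\,\tau^{p-1}d\tau\le4\|X\|_p^p .
\end{equation}
Here
$$
\frac1{c_p}=\int_0^\infty\theta(1/\tau)\tau^{p-1}d\tau
\ge(1-\log2)\int_0^1\tau^{p-3}d\tau ,
$$
so that $c_p\le4(p-2)$. Thus errors measured by $\E$ become small as $p\to2$.

Four lemmas prepare the proof of \eqref{eq-4.1}. The first is a Taylor formula for
$\Theta$.

\begin{lemma}\label{l-4.1}
Let $X$ be diagonal, with entries $x_i\ge0$ of which finitely many are nonzero.
Put $d_i:=(1+x_i^2)^{-1}$ and
$$
Q_X(U):=\sum_{i,j}(1-d_id_j)|U_{ij}|^2+\Re\sum_{i,j}x_id_i\,x_jd_j\,U_{ij}U_{ji}.
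$$
Then, for $U\in S_2$ and $W\in S_{3/2}$,
\begin{align*}
\Theta(X+U+W)={}&\Theta(X)+\sum_i\theta'(x_i)\,\Re(U+W)_{ii}+Q_X(U)+\|W\|_2^2\\
&+O\big(\|U\|_3^3+\|W\|_{3/2}^{3/2}\big).
\end{align*}
\end{lemma}

\begin{proof}
By continuity it is enough to treat finite square matrices. For such a matrix $Y$,
let
$$
\widehat Y:=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix},\qquad
G_Y:=(I+i\widehat Y)^{-1},\qquad L(Y):=\log\det(I+i\widehat Y).
$$
Then $\Theta(Y)=\|Y\|_2^2-L(Y)$, and $G_Y$ is a contraction. The real derivatives
of $L$ are
$$
L'(Y)U=i\tr(G_Y\widehat U),\qquad
L''(Y)(U,W)=\tr(G_Y\widehat UG_Y\widehat W),
$$
and $L'''(Y)(U,U,U)=-2i\tr\big((G_Y\widehat U)^3\big)$. By H\"older's inequality,
\begin{align*}
L(X+U)&=L(X)+L'(X)U+\tfrac12L''(X)(U,U)+O(\|U\|_3^3),\\
L'(X+U)W&=L'(X)W+O(\|U\|_3\|W\|_{3/2}).
\end{align*}
For $0\le t\le1$, the $j$-th singular value of
$G_{Y+tW}-G_Y=-itG_{Y+tW}\widehat WG_Y$ is at most
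$\min\{2,s_j(\widehat W)\}\le(2s_j(\widehat W))^{1/2}$. So von Neumann's trace
inequality gives, with $Y=X+U$,
$$
L(Y+W)=L(Y)+L'(Y)W+O\big(\|W\|_{3/2}^{3/2}\big).
$$
In the expansion of $\|X+U+W\|_2^2$, the cross term between $U$ and $W$ is at most
$2\|U\|_3\|W\|_{3/2}$. By Young's inequality,
$\|U\|_3\|W\|_{3/2}\le\|U\|_3^3+\|W\|_{3/2}^{3/2}$.

It remains to identify the linear and quadratic terms. With
$D:=\operatorname{diag}(d_i)$, we have
$$
G_X=\begin{pmatrix}D&-iXD\\-iXD&D\end{pmatrix}.
$$
This gives $L'(X)U=2\sum_ix_id_i\Re U_{ii}$ and
$\frac12L''(X)(U,U)=\|U\|_2^2-Q_X(U)$, as required.
\end{proof}

The second lemma provides the surplus. Let $\varphi$ be regular, with constant
term $A:=\varphi_0$, and let $\alpha=\sum_{k\ge2}\alpha_kz^k$ be a regular scalar
function. Define
\begin{equation}\label{eq-4.3}
Y:=\varphi-A-\alpha A,\qquad\eps:=\|\Gamma_{\varphi-A}\|_p .
\end{equation}
Let $\Gamma^\flat$ be the matrix obtained from $\Gamma_\varphi$ by replacing the
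blocks $\varphi_k$, $k\ge1$, of its first row and first column with the
coefficients $Y_k$ of $Y$. Finally, write
$$
\Gamma^\flat=(A\oplus0)+Z,
$$
so that the $(0,0)$ block of $Z$ vanishes.

\begin{lemma}\label{l-4.2}
For $2<p\le5/2$,
$$
\|\Gamma^\flat\|_p^p-\int\|A+Y\|_p^p\ \ge\ \frac{\eps^p}{2\cdot5^p}
-C(p-2)\big(\eps^p+\|\alpha\|_{L^3}^p\|A\|_p^p\big).
$$
\end{lemma}

\begin{proof}
Multiplying all blocks by fixed unitary matrices on the left and on the right, we
may assume that $A$ is diagonal with nonnegative entries. We claim that
\begin{equation}\label{eq-4.4}
\Theta(\Gamma^\flat)-\int\Theta(A+Y)\ge\tfrac12\Theta(Z)-CE,
\end{equation}
where $E:=\E(\Gamma_{\varphi-A})+\E(\|\alpha\|_{L^3}A)$.

Split the singular value decomposition of $\Gamma_{\varphi-A}$ as $X^-+X^+$, where
$X^-$ retains the singular values that are at most $1$. Apply $\mathcal P$ to each
part, and then delete the $(0,0)$ block. The results are Hankel matrices
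$\Gamma_{\psi^-}$ and $\Gamma_{\psi^+}$, with $\psi^\pm_0=0$ and
$\psi^-+\psi^+=\varphi-A$. In the same way write $A=A^-+A^+$, where $A^-$ retains
the singular values $s$ with $\|\alpha\|_{L^3}s\le1$.

Put $Y^\pm:=\psi^\pm-\alpha A^\pm$. Let $Z^\pm$ be $\Gamma_{\psi^\pm}$ with its
first row and first column replaced by the coefficients of $Y^\pm$. Then
$Y=Y^-+Y^+$ and $Z=Z^-+Z^+$. The row, or the column, with blocks $\alpha_kA^\pm$
has norm $\|\alpha\|_{L^2}\|A^\pm\|_q$ in $S_q$. Hence (F1) and Lemma \ref{l-2.1},
for $q=3$ and $q=3/2$, give
$$
\|Z^-\|_3^3+\|Z^+\|_{3/2}^{3/2}
+\int\big(\|Y^-\|_3^3+\|Y^+\|_{3/2}^{3/2}\big)\le CE .
$$

We apply Lemma \ref{l-4.1} at the points $A\oplus0$, $A$ and $0$. The linear terms
disappear, since the $(0,0)$ block of $Z$ is zero, $Y$ has mean zero, and
$\theta'(0)=0$. Also $Q_0=0$. Thus
\begin{align*}
\Theta(\Gamma^\flat)&=\Theta(A)+Q_{A\oplus0}(Z^-)+\|Z^+\|_2^2+O(E),\\
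\int\Theta(A+Y)&=\Theta(A)+\int Q_A(Y^-)+\int\|Y^+\|_2^2+O(E),\\
\Theta(Z)&=\|Z^+\|_2^2+O(E).
\end{align*}

Let $d_i$ be the numbers associated with $A$ in Lemma \ref{l-4.1}. The second sum
in the definition of $Q$ vanishes for $Z^-$, because it involves only the $(0,0)$
block. For $Y^-$ it has integral zero, because $Y^-$ is analytic and vanishes at
the origin. Consequently,
\begin{align*}
Q_{A\oplus0}(Z^-)&=\sum_{k\ge1}\sum_{i,j}\big((1-d_i)+(1-d_j)\big)|(Y^-_k)_{ij}|^2\\
&\ge\sum_{k\ge1}\sum_{i,j}(1-d_id_j)|(Y^-_k)_{ij}|^2=\int Q_A(Y^-).
\end{align*}
Each coefficient of $Y^+$ occurs twice on the border of $Z^+$, so
$\int\|Y^+\|_2^2\le\frac12\|Z^+\|_2^2$. This proves \eqref{eq-4.4}.

Now apply \eqref{eq-4.4} to $\varphi/\tau$, with the same $\alpha$, and integrate
against $c_p\tau^{p-1}d\tau$. By \eqref{eq-4.2},
$$
\|\Gamma^\flat\|_p^p-\int\|A+Y\|_p^p\ge\tfrac12\|Z\|_p^p
-C(p-2)\big(\eps^p+\|\alpha\|_{L^3}^p\|A\|_p^p\big).
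$$
Finally, $\Gamma_{\varphi-A}$ is the sum of five pieces: the two blocks
$\varphi_1$, the rest of the first row, the rest of the first column, and the part
with $j,k\ge1$. Each of them is a copy of a submatrix of $Z$. Indeed,
$Z_{01}=\varphi_1$ because $\alpha_1=0$, and $Z_{jk}=\varphi_{j+k}$ for $j,k\ge1$.
Therefore $\eps\le5\|Z\|_p$.
\end{proof}

The third lemma settles the case in which $g$ is close to $1$.

\begin{lemma}\label{l-4.3}
There are $\delta\in(0,1)$ and $p_1>2$ such that \eqref{eq-4.1} holds whenever
$2<p\le p_1$, $\varphi$ is regular, and $g=1+h$ with $h\in z^2H^2$ and
$\|h\|_{L^2}\le\delta$.
\end{lemma}

\begin{proof}
Let $2<p\le5/2$. Write $\Gamma:=\Gamma_\varphi$, $A:=\varphi_0$,
$\eta:=\|h\|_{L^2}$ and $\eps:=\|\Gamma_{\varphi-A}\|_p$. Since $h_0=0$, we have
$\Gamma[g]=\varphi+\Gamma_{\varphi-A}[h]$. By Lemma \ref{l-2.1},
\begin{equation}\label{eq-4.5}
\|\Gamma_{\varphi-A}[h]\|_{L^2(S_p)}\le C\eta\eps,\qquad
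\|\varphi-A\|_{L^4(S_p)}\le C\eps .
\end{equation}
We shall fix $p_1$, a number $\eps_0\in(0,1)$, and $\delta$, in this order.

\smallskip
\emph{Case 1: $\eps<\eps_0\|A\|_p$.} Normalize so that $\|A\|_p=1$, and let
$\ell:=\ell_A$. Set
$$
\alpha:=\sum_{k\ge2}\ell(\varphi_k)z^k,\qquad a:=\|\alpha\|_{L^2},
$$
and let $Y$, $\Gamma^\flat$ and $Z$ be defined as in and after \eqref{eq-4.3}. Then
$\ell(Y)=\ell(\varphi_1)z$. By \eqref{eq-4.5}, each of $\|\alpha\|_{L^4}$,
$\|Y\|_{L^4(S_p)}$ and $\|Z\|_p$ is at most $C\eps$.

Choose $p_1\le5/2$ so close to $2$ that the right-hand side in Lemma \ref{l-4.2}
is at least $c\eps^p$ for $2<p\le p_1$, both for this $\alpha$ and for $\alpha=0$.
This choice depends only on absolute constants. Since $\|\Gamma^\flat\|_p\le C$,
Jensen's inequality gives
\begin{equation}\label{eq-4.6}
\int\|A+Y\|_p^2\le\big(\|\Gamma^\flat\|_p^p-c\eps^p\big)^{2/p}
\le\|\Gamma^\flat\|_p^2-c'\eps^p ,
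\end{equation}
with $c'>0$ absolute. We now compare the two sides of \eqref{eq-4.6} with those of
\eqref{eq-4.1}.

First, apply Lemma \ref{l-2.2} pointwise with $X=A$, $U=\varphi-A$ and
$V=\Gamma_{\varphi-A}[h]$. Since $\int\ell(V)=\sum_{k\ge2}h_k\alpha_k$, we get from
\eqref{eq-4.5}
\begin{equation}\label{eq-4.7}
\int\|\Gamma[g]\|_p^2\le\int\|\varphi\|_p^2+2\eta(a+C\eps^2)
\le\int\|\varphi\|_p^2+\eta^2+a^2+C\eps^3 .
\end{equation}

Second, observe that $\varphi+\alpha Y=(1+\alpha)(A+Y)$ and that
$\int\ell(\alpha Y)=0$. Lemma \ref{l-2.2} with $U=\varphi-A$ and $V=\alpha Y$,
together with H\"older's inequality, yields
$$
\int\|\varphi\|_p^2=\int|1+\alpha|^2\|A+Y\|_p^2+O(\eps^3).
$$
By the same lemma,
$\|A+Y\|_p^2=1+2\Re\big(\ell(\varphi_1)z\big)+O(\|Y\|_p^2)$. The function
$\Re\alpha$ is orthogonal to $1$, $z$ and $\bar z$, so
$$
\int\big(2\Re\alpha+|\alpha|^2\big)\|A+Y\|_p^2=a^2+O(\eps^3).
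$$
Therefore
\begin{equation}\label{eq-4.8}
\int\|\varphi\|_p^2=\int\|A+Y\|_p^2+a^2+O(\eps^3).
\end{equation}

Third, let $\mathbf e$ be the column $(1,0,0,\dots)^T$ and $\mathbf a$ the column
of coefficients of $\alpha$. Then
$$
\Gamma=\Gamma^\flat+(\mathbf e\mathbf a^T+\mathbf a\mathbf e^T)\otimes A,\qquad
\|\Gamma-\mathbf e\mathbf e^T\otimes A\|_p=\eps .
$$
The matrix $B:=\mathbf e\mathbf a^*-\mathbf a\mathbf e^T$ is skew-Hermitian, has
operator norm $a\le C\eps$, and satisfies $B\mathbf e=-\mathbf a$. On expanding
the unitary matrix $e^B$, the terms of first order in $\mathbf a$ cancel:
$$
(e^B\otimes I)\,\Gamma\,\big((e^B)^T\otimes I\big)=\Gamma^\flat+R,\qquad
\|R\|_p\le C\eps^2 .
$$
The first row of $e^B$ differs from $(1-a^2/2)\mathbf e^T+\mathbf a^*$ by
$O(\eps^3)$ in $\ell^2$. Hence the $(0,0)$ block of $R$ is
$$
R_{00}=-a^2A+2\sum_{k\ge2}\overline{\alpha_k}\,\varphi_k
+\sum_{j,k\ge2}\overline{\alpha_j\alpha_k}\,\varphi_{j+k}+O(\eps^3)
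$$
in $S_p$. The double sum has norm at most $a^2\eps$, so
$\ell(R_{00})=a^2+O(\eps^3)$. Lemma \ref{l-2.2} with $X=A\oplus0$, $U=Z$ and $V=R$
now gives
\begin{equation}\label{eq-4.9}
\|\Gamma\|_p^2=\|\Gamma^\flat\|_p^2+2a^2+O(\eps^3).
\end{equation}

When \eqref{eq-4.6}--\eqref{eq-4.9} are combined, the terms in $a^2$ cancel, and
we are left with
$$
\int\|\Gamma[g]\|_p^2\le\|\Gamma\|_p^2+\eta^2-c'\eps^p+C\eps^3 .
$$
As $p\le5/2$, we can fix $\eps_0$ so that $C\eps^3\le c'\eps^p$ for
$\eps<\eps_0$. Since $\|\Gamma\|_p\ge\|A\|_p=1$, the right-hand side is then at
most $\|\Gamma\|_p^2(1+\eta^2)=\|\Gamma\|_p^2\|g\|_{L^2}^2$.

\smallskip
\emph{Case 2: $\eps\ge\eps_0\|A\|_p$.} Normalize so that $\|\Gamma\|_p=1$. Then
$\eps_0/2\le\eps\le2$. Lemma \ref{l-4.2} with $\alpha=0$ gives
$\int\|\varphi\|_p^p\le1-c\eps^p$. Hence $\|\varphi\|_{L^2(S_p)}\le1-c_0$, where
$c_0>0$ depends only on $\eps_0$. By \eqref{eq-4.5},
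$$
\|\Gamma[g]\|_{L^2(S_p)}\le1-c_0+2C\delta\le1\le\|g\|_{L^2},
$$
provided that $\delta$ is small enough.
\end{proof}

The last lemma is a stable form of the case $p=2$.

\begin{lemma}\label{l-4.4}
Let $g\in H^2$ have norm one, and suppose that $(1-|w|^2)|g(w)|^2$ attains its
maximum $\mu$ over $\Disc$ at $w=0$. Then $|g_0|^2=\mu$, $g_1=0$, and
$$
\|\Gamma_\varphi[g]\|_{L^2(S_2)}\le\kappa(\mu)\|\Gamma_\varphi\|_2,\qquad
\kappa(\mu)^4:=\min\big\{1-\tfrac12\mu(1-\mu),\,C\mu^{1/2}\big\}.
$$
\end{lemma}

\begin{proof}
The gradient of $(1-|w|^2)|g(w)|^2$ vanishes at the origin and $g_0\ne0$, so
$g_1=0$. Let $\sigma$ be the normalized area measure on $\Disc$. For $u\in H^2$,
let $m_n$ be the mean of the numbers $u_ku_{n-k}$, $0\le k\le n$. Then
\begin{equation}\label{eq-4.10}
\int_\Disc|u|^4d\sigma=\sum_{n\ge0}(n+1)|m_n|^2
=\|u\|_{L^2}^4-\sum_{n\ge0}\sum_{k=0}^n|u_ku_{n-k}-m_n|^2 .
\end{equation}
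In particular, $\|u\|_{L^4(\sigma)}\le\|u\|_{L^2}$, which is Carleman's
inequality.

Take $u=g$ and $n\ge2$ in \eqref{eq-4.10}. The terms $k=0$ and $k=1$ contribute
$|g_0g_n-m_n|^2+|m_n|^2\ge\frac12|g_0g_n|^2$. Thus
$\|g\|_{L^4(\sigma)}^4\le1-\frac12\mu(1-\mu)$. Moreover, by a classical inequality
of Hardy and Littlewood, \cite[Theorem 5.11]{duren},
$$
\int_\Disc|g|^4d\sigma\le\mu^{1/2}\int_\Disc|g(w)|^3(1-|w|^2)^{-1/2}d\sigma(w)
\le C\mu^{1/2}.
$$
So $\|g\|_{L^4(\sigma)}\le\kappa(\mu)$.

For scalar $\varphi$ we have $\|\Gamma_\varphi\|_2^2=\sum(n+1)|\varphi_n|^2$.
Hence, for every $u\in H^2$,
$$
\Big|\sum_{j,k}u_jg_k\varphi_{j+k}\Big|
\le\|\Gamma_\varphi\|_2\|gu\|_{L^2(\sigma)}
\le\kappa(\mu)\|\Gamma_\varphi\|_2\|u\|_{L^2}.
$$
This proves the scalar case. The general case follows by squaring and summing over
the matrix entries.
\end{proof}

\begin{theorem}\label{t-4.5}
There exists $p>2$ such that \eqref{eq-4.1} holds for every $g\in H^2$ and every
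regular matrix function $\varphi$, of any size.
\end{theorem}

\begin{proof}
Let $\|g\|_{L^2}=1$. The function $(1-|w|^2)|g(w)|^2$ tends to zero at the
boundary, so it attains its maximum $\mu$ at some $w\in\Disc$. We first reduce to
$w=0$. The operator
$$
(U_wu)(z):=\frac{\sqrt{1-|w|^2}}{1-\bar wz}\,u\Big(\frac{w-z}{1-\bar wz}\Big)
$$
is a unitary involution of $H^2$. The transpose of its matrix is therefore the
matrix of $U_{\bar w}$. The same formula defines an isometry of $L^2(S_p)$.

Let $\mathcal L(u):=\sum_ku_k\varphi_k$. The blocks of
$(U_w^T\otimes I)\Gamma_\varphi(U_w\otimes I)$ are
$\mathcal L(U_wz^j\cdot U_wz^k)$, and they depend only on $j+k$. They decay
geometrically, since $\mathcal L$ is continuous for the supremum norm on a disc of
radius less than one. So this matrix equals $\Gamma_\psi$ for a regular $\psi$,
and
$$
\|\Gamma_\psi\|_p=\|\Gamma_\varphi\|_p,\qquad
\Gamma_\psi[U_wg]=U_{\bar w}\big(\Gamma_\varphi[g]\big).
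$$
For $U_wg$, the maximum $\mu$ is attained at the origin. We may thus assume that
$w=0$.

Let $\delta$ and $p_1$ be given by Lemma \ref{l-4.3}. If
$\mu\ge(1+\delta^2)^{-1}$, then $g=g_0(1+h)$ with $h\in z^2H^2$ and
$\|h\|_{L^2}^2=(1-\mu)/\mu\le\delta^2$. So \eqref{eq-4.1} holds for
$2<p\le p_1$.

If $\mu<(1+\delta^2)^{-1}$, then $\kappa(\mu)\le\kappa_0<1$, where $\kappa_0$
depends only on $\delta$. Consider the linear map $X\mapsto(\mathcal PX)[g]$,
defined on all block matrices. By Lemma \ref{l-4.4}, its norm from $S_2$ to
$L^2(S_2)$ is at most $\kappa_0$. By (F1) and Lemma \ref{l-2.1}, its norm from
$S_3$ to $L^2(S_3)$ is at most $C$. By complex interpolation, its norm from $S_p$
to $L^2(S_p)$ is at most
$$
\kappa_0^{1-t}C^t,\qquad\text{where}\quad\frac1p=\frac{1-t}2+\frac t3 .
$$
This is at most one if $p\in(2,p_1]$ is close enough to $2$, and the choice of $p$
does not depend on $g$, $\varphi$ or $\nu$. Taking $X=\Gamma_\varphi$ completes
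the proof.
\end{proof}

We can now return to Dirichlet series and remove the primes one at a time.

\begin{theorem}\label{t-4.6}
There exists $p>2$ such that every multiplicative Hankel form with
$M_\rho\in S_p$ has a bounded symbol $\Phi$ satisfying
$$
\|\Phi\|_{L^\infty(\T^\infty)}\le\|M_\rho\|_p .
$$
That is, $p_*>2$.
\end{theorem}

\begin{proof}
Let $p$ be given by Theorem \ref{t-4.5}. By Proposition \ref{p-3.1}, it suffices to
prove that
\begin{equation}\label{eq-4.11}
|\Lambda_\rho(F)|\le\|M_\rho\|_p\|F\|_{L^1(\T^\infty)}
\end{equation}
for every analytic polynomial $F$ and every $\rho$ with finite support in $\N_r$.
We use induction on $r$. The case $r=0$ is the trivial bound for the constant term
of $F$.

Let $r\ge1$. Define sequences $\rho^{(k)}$, supported on $\N_{r-1}$, by
$\rho^{(k)}_\omega:=\rho_{\omega\pr_r^k}$ for $\omega\in\N_{r-1}$. Every element of
$\N_r$ is uniquely of the form $\omega\pr_r^j$ with $\omega\in\N_{r-1}$. Group the
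rows and columns of $M_\rho$ according to $j$. Up to zero rows and columns, we
obtain
$$
M_\rho=\Gamma_\varphi,\qquad\varphi_k:=M_{\rho^{(k)}},
$$
where $\varphi$ is a polynomial whose coefficients are finite matrices.

Write $z$ for the variable $z_r$, and $F=\sum_nF_nz^n$ with $F_n$ independent of
$z$. Let $W(z)$ be the $L^1$ norm of $F$ with respect to the other variables. For
$\gamma>0$, let $g$ be an outer function with $|g|^2=W+\gamma$ on $\T$. Then $1/g$
is bounded and analytic, so $F/g=\sum_{j\ge0}H_jz^j$, where each $H_j$ is a linear
combination of the $F_n$.

Consider the sequences
$$
\beta(z):=\sum_{j,k\ge0}g_k\,\rho^{(j+k)}z^j,\qquad z\in\T .
$$
They have finite support in $\N_{r-1}$, and $M_{\beta(z)}=\Gamma_\varphi[g](z)$.
Since $F_n=\sum_{j+k=n}g_kH_j$,
$$
\Lambda_\rho(F)=\sum_n\Lambda_{\rho^{(n)}}(F_n)
=\sum_{j,k}g_k\Lambda_{\rho^{(j+k)}}(H_j)
=\int_\T\Lambda_{\beta(\bar z)}\Big(\frac{F(\cdot,z)}{g(z)}\Big).
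$$
We apply the induction hypothesis for each $z$, and then the Cauchy--Schwarz
inequality and Theorem \ref{t-4.5}. As $W/|g|\le|g|$, this gives
\begin{align*}
|\Lambda_\rho(F)|
&\le\int_\T\|\Gamma_\varphi[g](\bar z)\|_p\,\frac{W(z)}{|g(z)|}
\le\|\Gamma_\varphi[g]\|_{L^2(S_p)}\|g\|_{L^2}\\
&\le\|M_\rho\|_p\|g\|_{L^2}^2
=\|M_\rho\|_p\big(\|F\|_{L^1(\T^\infty)}+\gamma\big).
\end{align*}
Letting $\gamma\to0$, we obtain \eqref{eq-4.11}.
\end{proof}

\section{Further facts on the critical exponent}\label{s-5}

Nehari's theorem is dual to the factorization of functions in $H^1$. By
\cite{ortega-seip}, not every $f\in\h^1$ is a sum of products $g_jh_j$ with
$\sum\|g_j\|_{\h^2}\|h_j\|_{\h^2}<\infty$. The exponent $p_*$ measures how much of
this factorization survives.

\begin{theorem}\label{t-5.1}
Let $1<p<\infty$ and $1/p+1/q=1$. Then $p\le p_*$ if and only if every $f\in\h^1$
can be written, coefficientwise, as
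$$
f=\sum_j\lambda_j\,g_jh_j,\qquad
\Big(\sum_j|\lambda_j|^q\Big)^{1/q}\le\|f\|_{\h^1},
$$
where $(g_j)$ and $(h_j)$ are orthonormal sequences in $\h^2$. In particular, such
a representation always exists for some fixed $q<2$, but not for $q=57/47$.
\end{theorem}

\begin{proof}
Let $p\le p_*$ and $f(s)=\sum a_nn^{-s}\in\h^1$. On the multiplicative Hankel
matrices in $S_p$, the functional $M_\rho\mapsto\Lambda_\rho(f)$ has norm at most
$\|f\|_{\h^1}$. Extend it to $S_p$ with the same norm. The extension is given by a
matrix $(x_{mn})$ whose norm in $S_q$ is at most $\|f\|_{\h^1}$. Taking for $\rho$
the $k$-th unit vector, we get $\sum_{mn=k}x_{mn}=a_k$. A singular value
decomposition of $(x_{mn})$ gives the representation.

Conversely, suppose that the representation exists, and let $\rho$ be finitely
supported. Then
$$
|\Lambda_\rho(f)|\le\sum_j|\lambda_j|\,|\Lambda_\rho(g_jh_j)|
\le\|f\|_{\h^1}\|M_\rho\|_p ,
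$$
so $p\le p_*$ by Proposition \ref{p-3.1}. The last assertion follows from Theorems
\ref{t-4.6} and \ref{t-3.2}.
\end{proof}

\begin{remark}
The value of $p_*$ remains unknown, and we have no reason to think that the example
in Theorem \ref{t-3.2} is optimal. The proof of Theorem \ref{t-4.6} shows that
$p_*\ge p$ for every $p$ for which \eqref{eq-4.1} holds. An explicit lower bound
would therefore follow from finding the range of validity of this one-variable
inequality.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bcl} K. Ball, E. A. Carlen and E. H. Lieb, \emph{Sharp uniform convexity
and smoothness inequalities for trace norms}, Invent. Math. \textbf{115} (1994),
463--482.

\bibitem{bayart} F. Bayart, \emph{Hardy spaces of Dirichlet series and their
composition operators}, Monatsh. Math. \textbf{136} (2002), 203--236.

\bibitem{brevig-perfekt} O. F. Brevig and K.-M. Perfekt, \emph{Failure of Nehari's
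theorem for multiplicative Hankel forms in Schatten classes}, Studia Math.
\textbf{228} (2015), 101--108.

\bibitem{bcd} J. Bueno-Contreras, G. P. Curbera and O. Delgado, \emph{The Ces\`aro
space of Dirichlet series and its multiplier algebra}, arXiv version, February
2023.

\bibitem{duren} P. L. Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, New
York, 1970.

\bibitem{hls} H. Hedenmalm, P. Lindqvist and K. Seip, \emph{A Hilbert space of
Dirichlet series and systems of dilated functions in $L^2(0,1)$}, Duke Math. J.
\textbf{86} (1997), 1--37.

\bibitem{helson} H. Helson, \emph{Hankel forms and sums of random variables},
Studia Math. \textbf{176} (2006), 85--92.

\bibitem{hnvw} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis, \emph{Analysis
in Banach Spaces, Volume I}, Springer, Cham, 2016.

\bibitem{nehari} Z. Nehari, \emph{On bounded bilinear forms}, Ann. of Math. (2)
\textbf{65} (1957), 153--162.

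\bibitem{ortega-seip} J. Ortega-Cerd\`a and K. Seip, \emph{A lower bound in
Nehari's theorem on the polydisc}, J. Anal. Math. \textbf{118} (2012), 339--342.

\bibitem{peller-1982} V. V. Peller, \emph{Vectorial Hankel operators, commutators
and related operators of the Schatten--von Neumann class $\gamma_p$}, Integral
Equations Operator Theory \textbf{5} (1982), 244--272.

\bibitem{peller} V. V. Peller, \emph{Hankel Operators and Their Applications},
Springer, New York, 2003.

\bibitem{perfekt} K.-M. Perfekt, \emph{A Fej\'er--Riesz inequality for Dirichlet
series}, arXiv:2609.03855.

\bibitem{saksman-seip} E. Saksman and K. Seip, \emph{Some open questions in
analysis for Dirichlet series}, arXiv:1601.01616.

\bibitem{sarason} D. Sarason, \emph{Generalized interpolation in $H^\infty$},
Trans. Amer. Math. Soc. \textbf{127} (1967), 179--203.

\end{thebibliography}

\end{document}
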